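\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bG}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tH}{\widetilde H}
\newcommand{\tN}{\widetilde N}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
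\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\disc}{disc}

\title[Twisted derived Torelli via genus one fibrations]{Genus One Fibrations and the Derived Torelli Theorem for Twisted Supersingular K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bragg's theorem that twisted supersingular K3 surfaces in odd characteristic are Fourier--Mukai equivalent exactly when their twisted Mukai crystals are isomorphic. We also prove its refinement, which lifts a given oriented isomorphism of marked crystals to an equivalence. An explicit regluing of genus one fibrations replaces the moduli theory of stable twisted sheaves, and a comparison of two discriminants replaces the deformation theory of Fourier--Mukai kernels.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

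The derived category of a complex K3 surface is governed by linear algebra. By results of Mukai \cite{Muk} and Orlov \cite{Orl}, two such surfaces are derived equivalent exactly when their Mukai lattices are Hodge isometric. Following C\u{a}ld\u{a}raru \cite{Cal}, Huybrechts and Stellari \cite{HS05,HS06} established a version of this for the derived category $D(X,\alpha)$ of sheaves twisted by a Brauer class $\alpha$.

For supersingular K3 surfaces, the place of Hodge theory is taken by crystalline cohomology and Ogus's Torelli theorem \cite{Ogu79,Ogu83}. Bragg and Lieblich \cite{BL} used a crystalline B-field lift $B$ of $\alpha$ to define a K3 crystal $\tH(X/W,B)$, and Bragg \cite{Bra} proved that it is a complete derived invariant.

\begin{Theorem*}[Bragg]
Let $(X,\alpha)$ and $(Y,\beta)$ be twisted supersingular K3 surfaces over an algebraically closed field of characteristic $p\geq 3$, with B-field lifts $B$ and $B'$. The categories $D(X,\alpha)$ and $D(Y,\beta)$ are Fourier--Mukai equivalent if and only if the K3 crystals $\tH(X/W,B)$ and $\tH(Y/W,B')$ are isomorphic.
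\end{Theorem*}

In this paper we give a simpler proof of this theorem, and of the finer result of \cite[\S3.5]{Bra} on lifting individual isomorphisms (Theorem \ref{thm:refined}). Like Bragg, we take as given Ogus's Torelli theorem for untwisted surfaces and Nikulin's theorem on indefinite lattices. His deduction from these has two difficult steps, one in each direction, and we replace both.

The first is to show that an equivalence preserves the crystals integrally. In \cite[Appendices A and B]{Bra} this is deduced from the integrality of the Mukai vector of the kernel. To include $p=3$, the kernel is deformed along a universal family of Brauer classes, and potentially good reduction of supersingular K3 surfaces is used to reach the untwisted case. We ignore the top component of the Mukai vector, which is the source of the trouble. The other components are handled by the splitting principle, and they determine the image of the crystal up to one integer $n\geq0$. Comparing discriminants shows that $n=0$ (Theorem \ref{thm:invariance}). The argument is the same for all odd $p$.

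The second is to realize a primitive isotropic Mukai vector as the class of a point on a Fourier--Mukai partner. In \cite{Bra} the partner is a moduli space of stable twisted sheaves of positive rank. This needs the existence, nonemptiness and structure of such spaces in characteristic $p$, which are taken from \cite[\S4]{BL}. We construct a partner only for vectors $(0,F,s)$, where $F$ is the fiber class of a genus one fibration. In that case the partner is $X$ itself, reglued over an \'etale cover of $\bP^1$, and the kernel is locally the ideal sheaf of the relative diagonal (Proposition \ref{prop:reglue}). No notion of stability is involved. Because the Picard number is large, Meyer's theorem and the Euclidean algorithm show that repeating this one construction reaches every primitive isotropic vector (Proposition \ref{prop:reach}).

Several of the ingredients have a history. The regluing is a twist in the sense of Ogg and Shafarevich. Related equivalences were studied by Bridgeland \cite{Bri98}, C\u{a}ld\u{a}raru \cite{Cal}, and Donagi and Pantev \cite{DP}; see also Huybrechts and Mattei \cite{HM} and the Artin--Tate families of \cite{BL}. The ideal sheaf of the relative diagonal appears as a kernel in \cite{BK} and, with reducible fibers allowed, in \cite{HLS}. Ma \cite[\S4]{Ma} examined which twisted partners of a complex K3 surface come from a single fibration. Appendix \ref{app} is a variant of the Brauer--Severi computation in \cite[Appendix A]{Bra}, and the final reduction to the theorems of Ogus and Nikulin follows \cite{Bra} and \cite{HS06}. Later work has placed the invariance of the crystal in wider settings: Bragg and Yang \cite{BY} treat twisted K3 surfaces of any height, and Antieau and Bragg \cite[\S6]{AB} recover the crystal from topological periodic homology. We do not use these results on derived invariance.

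\subsection{Notation}
Throughout, $k$ is algebraically closed of characteristic $p\geq3$, $W$ is its ring of Witt vectors with Frobenius $\sigma$, and $K=W[1/p]$. Schemes are of finite type over $k$, and cohomology of $\mu_p$ is flat cohomology. For a lattice $N$ we write $\disc N$ for the order of its discriminant group $N^\vee/N$. We use the basic formalism of twisted sheaves \cite{Cal}. In particular, Serre duality holds, and Fourier--Mukai functors are closed under composition and under taking left and right adjoints.

\section{Supersingular K3 surfaces}

Let $X$ be a supersingular K3 surface, meaning that $N(X)=\Pic(X)$ has rank $22$. The lattice $N(X)$ is even of signature $(1,21)$, with discriminant group $(\bZ/p)^{2\sigma_0}$ for some $1\leq\sigma_0\leq10$ \cite[Chapter 17]{Huy}. The group $\Br(X)$ is killed by $p$ (\cite{Art}, \cite[Theorem 2.2.6]{BL}).

\subsection{Lattices}
Meyer's theorem says that an indefinite lattice of rank at least $5$ has a nonzero isotropic vector \cite[Chapter IV]{Ser}. We also need the following result.

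\begin{Theorem}[{Nikulin \cite[Corollary 1.13.3 and Theorem 1.14.2]{Nik}}]\label{thm:nikulin}
Let $N$ and $N'$ be even indefinite lattices of the same signature and of rank $r$, whose discriminant groups are generated by at most $r-2$ elements. Every isomorphism of their discriminant quadratic forms is induced by an isometry $N\to N'$.
\end{Theorem}

The next lemma serves only to correct an orientation. A similar computation for classes of square $-2$ appears in \cite[\S2.1]{Zou}.

\begin{Lemma}\label{lem:two}
The lattice $N=N(X)$ contains a class of square $2$.
\end{Lemma}
\begin{proof}
Choose a primitive isotropic $F\in N$ and $\xi\in N^\vee$ with $\xi.F=1$. Since $p\xi\in N$, we have $F.N=d\bZ$ with $d\in\{1,p\}$. If $d=1$, choose $D\in N$ with $D.F=1$. Suppose $d=p$. The form on $N/pN$ has rank $22-2\sigma_0\geq2$, so some $D\in N$ has $D^2\equiv2\pmod p$. Adding a multiple of $p\xi$ preserves this congruence and makes $D.F=p$. In both cases $D.F=d$ and $D^2\equiv 2\pmod{2d}$, so $(D+nF)^2=2$ for some $n\in\bZ$.
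\end{proof}

\subsection{Nef classes}\label{ssec:nef}
We recall two standard facts about K3 surfaces; see \cite[Chapters 2, 8 and 11]{Huy}.

First, let $D\in N(X)$ satisfy $D^2\geq0$ and have positive degree with respect to an ample class. Then some product of reflections in $(-2)$-curves makes $D$ nef. The resulting class is ample if $D^2>0$ and $D$ is orthogonal to no class of square $-2$.

Second, a primitive nef isotropic class $F$ is the fiber class of a genus one fibration $\pi\colon X\to\bP^1$, possibly quasi-elliptic. All but finitely many fibers are integral. We have $\omega_{X/\bP^1}=\pi^*\cO(2)$, and every fiber $C$ satisfies $H^0(\cO_C)=k$ and $\chi(\cO_C)=0$. Every fiber has a component of multiplicity one, because $F$ is primitive and the components of a reducible fiber form an extended Dynkin diagram. Hence $\pi$ has sections \'etale locally on $\bP^1$.

\subsection{The crystalline Torelli theorem}
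The module $H^2(X/W)$ is free of rank $22$, and its cup product pairing is perfect. The first Chern class identifies $N(X)\otimes K$ with $H^2(X/K)$, and Frobenius acts on it as $p\otimes\sigma$. An \emph{isomorphism of K3 crystals} is a $W$-linear bijective isometry which commutes with Frobenius.

\begin{Theorem}[{Ogus \cite[Theorem II]{Ogu83}; for $p=3$, \cite[\S5.1]{BL}}]\label{thm:ogus}
Let $X$ and $Y$ be supersingular K3 surfaces. An isomorphism of K3 crystals $H^2(X/W)\to H^2(Y/W)$ which carries $N(X)$ onto $N(Y)$, and some ample class to an ample class, is induced by an isomorphism $X\to Y$.
\end{Theorem}

\section{Twisted K3 crystals and their invariance}

We recall the definitions of \cite{BL,Bra}, derive the few properties that we need, and prove that equivalences preserve the crystals.

\subsection{B-fields and the twisted Mukai crystal}
For a smooth projective variety $S$ we have the Kummer sequence
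\[
\Pic(S)\xrightarrow{p}\Pic(S)\xrightarrow{\delta}H^2(S,\mu_p)\to\Br(S)[p]\to0.
\]
There is a functorial map $\dlog\colon H^2(S,\mu_p)\to H^2_{\mathrm{dR}}(S)$ with $\dlog\circ\,\delta=c_1$. It is injective if $S$ is a K3 surface; see for instance \cite[\S2]{BY}.

\begin{Definition}
A \emph{B-field} for $\theta\in H^2(S,\mu_p)$ is a class $B=a/p\in H^2(S/K)$, where $a\in H^2(S/W)$ reduces to $\dlog\theta$. One also calls $B$ a \emph{B-field lift} of the Brauer class of $\theta$.
\end{Definition}

On a K3 surface $X$ we have $H^2(X/W)/p=H^2_{\mathrm{dR}}(X)$, so B-fields exist and $B$ determines $\theta$. Moreover $N(X)/p$ injects into $H^2_{\mathrm{dR}}(X)$, so that
\begin{equation}\label{eq:saturated}
N(X)[1/p]\cap H^2(X/W)=N(X).
\end{equation}

\begin{Lemma}\label{lem:Bfields}
Let $B,B'$ be B-fields for classes $\theta,\theta'$ on $X$. If $D\in N(X)[1/p]$ and $B'-B-D\in H^2(X/W)$, then $pD$ is the class of a line bundle $M$, and $\theta'=\theta+\delta(M)$.
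\end{Lemma}
\begin{proof}
Multiply by $p$. The first claim follows from \eqref{eq:saturated}. The second follows by reducing modulo $p$, as $\dlog$ is injective.
\end{proof}

From now on $X$ is supersingular. Consider the cohomology ring and its subring
\[
\tH(X/W)=W\oplus H^2(X/W)\oplus W,\qquad \tN(X)=\bZ\oplus N(X)\oplus\bZ.
\]
We call $r$ the \emph{rank} of $x=(r,l,s)$, and put $x^\vee=(r,-l,s)$. The Mukai pairing is
\[
\langle x,x'\rangle=-\int_X x\,x'^\vee=l.l'-rs'-r's.
\]
Frobenius acts on $\tH(X/K)=\tN(X)\otimes K$ as $p\otimes\sigma$. On every surface we write $f=(0,0,1)$. Multiplication by $e^B=(1,B,B^2/2)$ is an isometry of $\tH(X/K)$ fixing $f$.

\begin{Definition}
The \emph{twisted Mukai crystal} and the \emph{twisted N\'eron--Severi lattice} are
\[
\tH(X/W,B)=e^B\tH(X/W),\qquad \tN(X,B)=\tN(X)[1/p]\cap\tH(X/W,B).
\]
An isomorphism of K3 crystals $\tH(X/W,B)\to\tH(Y/W,B')$ is \emph{marked} if it carries $\tN(X,B)$ onto $\tN(Y,B')$.
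\end{Definition}

The $W$-lattice $\tH(X/W,B)\subset\tH(X/K)$ is visibly self-dual. It is stable under Frobenius and is a K3 crystal in Ogus's sense \cite[Proposition 3.4.15]{BL}, a fact we need only for the terminology. Its \emph{Tate module} is the $\bZ_p$-submodule on which Frobenius acts as $p$.

\subsection{Mukai vectors}
A \emph{$\theta$-twisted sheaf} on $S$ is a coherent sheaf on a $\mu_p$-gerbe of class $\theta$, on which $\mu_p$ acts by the standard character. Signs are normalized so that $\theta=\delta(L^{\otimes p})$ whenever $L$ is a $\theta$-twisted line bundle. Once a B-field lift of $\alpha$ is chosen, we take $D(X,\alpha)$ to be the bounded derived category of $\theta$-twisted sheaves for the corresponding $\theta$.

Let $E$ be a twisted vector bundle. Then $\mu_p$ acts trivially on the pullback $\Fr^*E$ under absolute Frobenius, so $\Fr^*E$ is an ordinary vector bundle on $S$. Put
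\[
\ch(E)=\sum_i p^{-i}\ch_i(\Fr^*E),\qquad v(E)=\ch(E)\sqrt{\td(S)}.
\]
This Chern character is additive and multiplicative, and commutes with duals and pullbacks. For a line bundle it equals $\exp(c_1(L^{\otimes p})/p)$, so by the splitting principle it is the usual one on untwisted bundles. In particular $\ch(E)^p=\ch(E^{\otimes p})$, which is the definition used in \cite{Bra}. We extend $\ch$ and $v$ to complexes by locally free resolutions.

On $X$, Riemann--Roch for the untwisted complex $E^\vee\otimes E'$ gives
\[
\chi(E,E')=-\langle v(E),v(E')\rangle.
\]
A twisted skyscraper sheaf has Mukai vector $f$, since its Frobenius pullback has length $p^2$. If $L$ is a twisted line bundle on an effective divisor $C\subset X$, its Frobenius pullback as a sheaf on $X$ is a line bundle on $pC$ restricting to $L^{\otimes p}$ on $C$. Therefore
\begin{equation}\label{eq:curve}
v(L)=(0,C,\deg L-C^2/2),\qquad\text{where }\deg L=\tfrac1p\deg L^{\otimes p}.
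\end{equation}

\begin{Proposition}\label{prop:integral}
Let $S$ be a K3 surface or a product of two K3 surfaces, let $B$ be a B-field for $\theta\in H^2(S,\mu_p)$, and let $E$ be a bounded complex of $\theta$-twisted vector bundles. The components of $e^{-B}v(E)$ of cohomological degree at most $6$ lie in $H^*(S/W)$.
\end{Proposition}

This is an application of the splitting principle, which we carry out in Appendix \ref{app}.

\begin{Lemma}\label{lem:lattice}
Let $B$ be a B-field lift of $\alpha\in\Br(X)$, and put $\tN=\tN(X,B)$.
\begin{enumerate}
\item The Mukai vectors of objects of $D(X,\alpha)$ lie in $\tN$, and they span $\tN(X)[1/p]$ over $\bZ[1/p]$.
\item $\tN$ is an even lattice of signature $(2,22)$, and $\tN\otimes\bZ_p$ is the Tate module of $\tH(X/W,B)$.
\item The vector $f$ is primitive in $\tN$, and $(0,D,s)\mapsto D$ identifies $f^\perp/\bZ f$ with $N(X)$.
\item The discriminant group of $\tN$ is a $p$-group generated by at most $22$ elements. If $\alpha\neq0$, then $\disc\tN>\disc N(X)$.
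\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Mukai vectors lie in $\tN(X)[1/p]$ by definition, and in $\tH(X/W,B)$ by Proposition \ref{prop:integral}. The period and index of a Brauer class have the same prime factors, so some twisted sheaf $G$ has rank a power of $p$. Then $v(G)$ is a unit of the ring $\tN(X)[1/p]$. Tensoring $G$ with untwisted complexes produces all of $v(G)\tN(X)$.

(2) For large $m$, the crystal lies between $p^m\tN(X)\otimes W$ and $p^{-m}\tN(X)\otimes W$. So $\tN$ is commensurable with $\tN(X)$. It is even because $2\bZ[1/p]\cap W=2\bZ$. The Tate module is the intersection of the crystal with $\tN(X)\otimes\bQ_p$. It is thus open in $\tN(X)\otimes\bQ_p$, so $\tN$ is dense in it.

(3) The crystal meets $Kf$ in $Wf$, so $f$ is primitive. If $(0,D,s)\in\tN$, then $D\in N(X)$ by \eqref{eq:saturated}. Conversely, $N(X)$ is generated by smooth curves, each of which carries a twisted line bundle by Tsen's theorem. Now apply \eqref{eq:curve} and (1).

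(4) Let $r$ be the least positive rank of a vector of $\tN$. It is a power of $p$ by (1). By (3), $\tN$ has a basis consisting of $f$, lifts of a basis of $N(X)$, and a vector of rank $r$. The Gram matrix shows that $\disc\tN=r^2\disc N(X)$. Modulo $p$ this matrix has rank at least $22-2\sigma_0\geq2$, which bounds the number of generators by $22$. Finally, if $(1,D,s)\in\tN$, then $B-D\in H^2(X/W)$, and $\alpha=0$ by Lemma \ref{lem:Bfields}.
\end{proof}

\subsection{The action of an equivalence}
Let $(X,\alpha)$ and $(Y,\beta)$ be twisted supersingular K3 surfaces, with B-fields $B,B'$ for classes $\theta,\theta'$ lifting $\alpha,\beta$. Let $\Phi\colon D(X,\alpha)\to D(Y,\beta)$ be a Fourier--Mukai equivalence. Omitting pullbacks from the notation, its kernel $P$ is twisted by the class $\theta'-\theta$ on $X\times Y$, for which $B'-B$ is a B-field. The \emph{cohomological transform} $g\colon\tH(X/K)\to\tH(Y/K)$ is the correspondence defined by $v(P)$. Equivalently,
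\begin{equation}\label{eq:transform}
\langle g(x),y\rangle=-\int_{X\times Y}v(P)\cdot(x\otimes y^\vee).
\end{equation}
For $x=v(E)$ and $y=v(E')$, the right side is $-\chi(E',\Phi E)$, by Riemann--Roch for the untwisted complex $P\otimes(E\boxtimes E'^\vee)$. By Lemma \ref{lem:lattice}(1), it follows that $g(v(E))=v(\Phi E)$, and that this formula determines $g$. Consequently $g$ is an isometry, carries $\tN(X)[1/p]$ onto $\tN(Y)[1/p]$, and commutes with Frobenius. Its formation is compatible with composition.

\begin{Theorem}\label{thm:invariance}
The map $g$ restricts to a marked isomorphism $\tH(X/W,B)\to\tH(Y/W,B')$.
\end{Theorem}
\begin{proof}
It remains to show that the self-dual lattice $\Lambda=e^{-B'}g(\tH(X/W,B))$ equals $\tH(Y/W)$. Replacing $\Phi$ by its inverse if necessary, we may assume that
\begin{equation}\label{eq:wlog}
\disc\tN(X,B)\geq\disc\tN(Y,B').
\end{equation}
For $x\in\tH(X/W)$ and $y\in\tH(Y/W)$, formula \eqref{eq:transform} gives
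\[
\langle e^{-B'}g(e^Bx),y\rangle=-\int_{X\times Y}e^{B-B'}v(P)\cdot(x\otimes y^\vee).
\]
If $y$ has rank zero, the degree $8$ component of $e^{B-B'}v(P)$ does not contribute, so the integral lies in $W$ by Proposition \ref{prop:integral}. By self-duality, $\Lambda$ contains $H^2(Y/W)$ and $f$.

The self-dual lattice $H^2(Y/W)$ splits off from $\Lambda$. Its orthogonal complement $\Lambda_0$ is self-dual in $K\oplus0\oplus K$ and meets $Kf$ in $p^{-n}Wf$ for some $n\geq0$. Thus $\Lambda_0$ has a basis $p^{-n}f$, $(p^n,0,c)$. The second vector has square $-2p^nc\in W$, so $c\in p^{-n}W$. Hence
\[
\Lambda=p^nW\oplus H^2(Y/W)\oplus p^{-n}W.
\]

Suppose that $n\geq1$. Since $pB'\in H^2(Y/W)$, we then have $e^{B'}\Lambda=\Lambda$. Intersecting with $\tN(Y)[1/p]$ gives
\[
g(\tN(X,B))=p^n\bZ\oplus N(Y)\oplus p^{-n}\bZ.
\]
This lattice has discriminant $\disc N(Y)$. It also contains the Mukai vector of every object of $D(Y,\beta)$. So there is no twisted line bundle on $Y$, and $\beta\neq0$. Lemma \ref{lem:lattice}(4) now gives
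\[
\disc\tN(Y,B')>\disc N(Y)=\disc\tN(X,B),
\]
contradicting \eqref{eq:wlog}. Therefore $n=0$.
\end{proof}

We end this section by recalling orientations. Let $A$ be an ample class on $X$. The ordered pair $(1,0,-1)$, $(0,A,0)$ orients a positive definite plane in $\tN(X,B)_\bR=\tN(X)_\bR$. Orthogonal projection to this plane then orients all positive definite planes. These planes form a connected space and their orientations vary continuously, so the choice of $A$ does not matter. A marked isomorphism is \emph{orientation preserving} if it respects these orientations.

\section{Equivalences from genus one fibrations}

Fix a twisted supersingular K3 surface $(X,\alpha)$ with B-field lift $B$, and a primitive nef isotropic class $F\in N(X)$. Let $\pi\colon X\to\bP^1$ be the associated fibration. For a scheme $T$ over $\bP^1$, put $X_T=X\times_{\bP^1}T$.

\subsection{Ideal sheaves of points}
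If $x$ is a section of $X_T\to T$, its ideal sheaf $I_x$ is flat over $T$, and its formation commutes with base change. The section is allowed to pass through singular points of fibers.

\begin{Lemma}\label{lem:ideals}
Let $x$ be a section of $X_T\to T$.
\begin{enumerate}
\item Every homomorphism $I_x\to\cO_{X_T}$ is multiplication by a unique function on $T$. In particular $I_x$ has automorphism group $\bG_m$, and $I_x\cong I_y$ only if $x=y$.
\item Suppose that $X_T\to T$ has integral fibers, and let $M$ be a line bundle on $X_T$ of degree $0$ on each fiber. Then, locally on $T$, we have $I_x\otimes M\cong I_y$ for some section $y$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $J=I_x$ in case (1), and $J=I_x\otimes M$ in case (2). On a closed fiber $C$ we have $\chi(J|_C)=-1$ and $H^0(J|_C)=0$. In case (1) the vanishing holds because $H^0(\cO_C)=k$. In case (2) a nonzero section would embed $\cO_C$ in $J|_C$ with finite cokernel, forcing $\chi(J|_C)\geq0$. So $R^1\pi_*J$ is a line bundle on $T$. As $\omega_{X/\bP^1}$ comes from $\bP^1$, relative duality shows that $\pi_*\mathcal Hom(J,\cO_{X_T})$ is a line bundle whose formation commutes with base change.

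In case (1) the inclusion of $I_x$ is nonzero on every fiber, so it generates this line bundle. In case (2) a local generator $J\to\cO_{X_T}$ is nonzero, hence injective, on every fiber. It is therefore injective, and its cokernel is flat over $T$ with fibers of length one. Thus its image is the ideal of a section.
\end{proof}

\subsection{Regluing the fibration}

\begin{Proposition}\label{prop:reglue}
Let $u=(0,F,s)\in\tN(X,B)$. There are a twisted supersingular K3 surface $(Z,\gamma)$ and a Fourier--Mukai equivalence $D(Z,\gamma)\to D(X,\alpha)$ whose cohomological transform is orientation preserving and sends $f$ to $u$.
\end{Proposition}
\begin{proof}
\emph{Step 1: a twisted line bundle over a cover.}
By a theorem of Artin, $R^2\pi_*\bG_m=0$ for a proper flat morphism from a smooth surface to a smooth curve \cite[Corollaire 3.2]{Gro}. So there is a twisted line bundle over a connected \'etale neighborhood of any point of $\bP^1$. By \eqref{eq:curve} and Lemma \ref{lem:lattice}(1),(3), its degree on the fibers lies in $s+\bZ$. After refining the neighborhood and twisting by a multiple of a local section, this degree is $s+1$.

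Taking finitely many such neighborhoods, we obtain an affine \'etale cover $U\to\bP^1$ and a twisted line bundle $L$ on $X_U$ of fiber degree $s+1$. By deleting finitely many points of $U$, we arrange that
\begin{equation}\label{eq:cover}
\text{each point of $\bP^1$ with non-integral fiber has exactly one preimage in $U$.}
\end{equation}

\emph{Step 2: the surface and the kernel.}
For $T$ over $\bP^1$, let $\cZ(T)$ be the groupoid of twisted sheaves on $X_T$ which \'etale locally on $T$ have the form $I_x\otimes a^*L$, for a section $x$ of $X_T\to T$ and a $\bP^1$-morphism $a\colon T\to U$. This defines a stack $\cZ$.

Any other $\bP^1$-morphism $a'\colon T\to U$ can be used in place of $a$. Indeed, the locus where $a=a'$ is open and closed in $T$. Over its complement the fibers are integral by \eqref{eq:cover}, so Lemma \ref{lem:ideals}(2) applies to the untwisted line bundle $a^*L\otimes a'^*L^{-1}$. Thus, if $T$ is a $U$-scheme, every object of $\cZ(T)$ is locally isomorphic to $I_x\otimes L_T$. By Lemma \ref{lem:ideals}(1), the section $x$ is unique and the automorphism group is $\bG_m$.

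It follows that $\cZ$ is a $\bG_m$-gerbe over its sheaf $Z$ of isomorphism classes, and that
\[
Z\times_{\bP^1}U\cong X_U.
\]
So $Z$ is a smooth, proper, connected algebraic space of dimension $2$. Every such space is a projective surface \cite[\S V.4]{Knu}. Let $\gamma=-[\cZ]\in\Br(Z)$. The universal sheaf, which is flat over $\cZ$ and supported over $Z\times_{\bP^1}X$, is the kernel of a functor
\[
\Phi\colon D(Z,\gamma)\to D(X,\alpha).
\]
For a closed point $z\in Z$, the image of the skyscraper sheaf $k(z)$ is the sheaf $E_z$ classified by $z$. By \eqref{eq:curve}, $v(E_z)=(0,F,s+1)-f=u$.

\emph{Step 3: $\Phi$ is an equivalence.}
This is Mukai's argument \cite{Muk}. A functor with both adjoints is fully faithful if it is bijective on all $\Ext$ groups between members of a spanning class \cite[Theorem 2.3]{Bri99}. We use the sheaves $k(z)$.

By Lemma \ref{lem:ideals}(1), $\Hom(E_z,E_{z'})$ is $k$ if $z=z'$ and is zero otherwise. We also have $\chi(E_z,E_{z'})=-\langle u,u\rangle=0$. By Serre duality, all groups $\Ext^i(E_z,E_{z'})$ vanish if $z\neq z'$, while for $z=z'$ they have dimensions $1,2,1$. These are the dimensions of the groups $\Ext^i(k(z),k(z))$, and $\Phi$ is bijective in degree $0$.

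A nonsplit extension of $k(z)$ by itself is the structure sheaf of a subscheme $T=\Spec k[\epsilon]\subset Z$. Its image under $\Phi$ is the corresponding family $E_T$, viewed as an extension of $E_z$ by itself. Suppose that this extension splits, so that $E_T\cong E_z\otimes k[\epsilon]$ on $X\times T$. A local parameter on $\bP^1$ at the image of $z$ then kills $E_T$, and hence vanishes on $T$ by flatness. So $T\to\bP^1$ is constant and $E_T$ is a constant family. By the definition of $Z$, the map $T\to Z$ is constant, a contradiction.

Thus $\Phi$ is injective, hence bijective, in degree $1$. It is then bijective in degree $2$, because $\Ext^2(E_z,E_z)$ is spanned by products of classes of degree $1$, by Serre duality. So $\Phi$ is fully faithful.

The Serre functor of $D(X,\alpha)$ is a shift, so the left and right orthogonals of the image of $\Phi$ agree. The image is therefore a direct factor of $D(X,\alpha)$. But this category is indecomposable. Indeed, an indecomposable twisted vector bundle maps nontrivially to every skyscraper sheaf, so one factor contains all skyscraper sheaves and the other is zero. Hence $\Phi$ is an equivalence.

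\emph{Step 4: $Z$ is a supersingular K3 surface.}
Choose a nonzero $\gamma$-twisted vector bundle $G$ on $Z$. As in \cite{Yos}, the rule
\[
E\mapsto\ch(E\otimes G^\vee)/\sqrt{\ch(G\otimes G^\vee)}
\]
maps the rational Grothendieck group of $D(Z,\gamma)$ onto $\bQ\oplus\NS(Z)_\bQ\oplus\bQ$, and takes the Euler form to $\int_Zx^\vee y\td(Z)$. By Step 3 and Lemma \ref{lem:lattice}(1), this form is symmetric of rank $24$. So $\omega_Z$ is numerically trivial and $Z$ has Picard number $22$.

Put $h^i=h^i(Z,\cO_Z)$. Then $h^2\leq1$, $b_1\leq2h^1$ and $b_2\geq22$, and Noether's formula gives
\[
12(1-h^1+h^2)=2-2b_1+b_2\geq24-4h^1.
\]
Hence $h^1=0$ and $h^2=1$. So $\omega_Z$ is trivial, and $Z$ is a supersingular K3 surface.

\emph{Step 5: orientation.}
Choose a B-field lift of $\gamma$, and let $h$ be the cohomological transform of $\Phi$. We have $h(f)=u$. On $\tN(X)_\bR$ consider the alternating form
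\[
\omega_F(x,x')=\langle F\cdot x,x'\rangle=r(F.l')-r'(F.l),
\]
where $r,r'$ are the ranks and $l,l'$ the middle components of $x,x'$. By the Hodge index theorem, $r=F.l=0$ implies $\langle x,x\rangle\leq0$. So $\omega_F$ is nonzero on every positive definite plane. It is positive on the pair $(1,0,-1)$, $(0,A,0)$ for $A$ ample, so it defines the orientation. The same holds on $Z$ for the fiber class $F'$ of $Z\to\bP^1$.

Since its kernel lives over $Z\times_{\bP^1}X$, the functor $\Phi$ commutes with tensoring by $\cO_{\bP^1}(1)$. Thus $he^{F'}=e^Fh$. Taking logarithms gives $h(F'\cdot x)=F\cdot h(x)$. Therefore $h^*\omega_F=\omega_{F'}$, and $h$ preserves orientation.
\end{proof}

\section{The derived crystalline Torelli theorems}

\subsection{Moving isotropic vectors}
We say that a marked isomorphism of twisted Mukai crystals is \emph{realizable} if it preserves orientation and is the cohomological transform of a Fourier--Mukai equivalence. Realizable isomorphisms are closed under composition and inversion. By Theorem \ref{thm:invariance}, the transforms in Proposition \ref{prop:reglue} are realizable. So is $-1$, which is induced by the shift.

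We need one more standard example, used in the same way in \cite{HS06,Bra}. A twisted line bundle on a $(-2)$-curve $C$ is a simple sheaf whose Mukai vector $w=(0,C,s)$ has square $-2$, so it is spherical. The associated spherical twist is a Fourier--Mukai autoequivalence \cite{ST}, and it induces the reflection $x\mapsto x+\langle x,w\rangle w$. This reflection fixes a positive definite plane pointwise, so it is realizable. It fixes $f$ and acts on $f^\perp/\bZ f$ as the reflection in $C$.

\begin{Proposition}\label{prop:reach}
Let $(Y,\beta)$ be a twisted supersingular K3 surface with B-field lift $B'$. For every primitive isotropic $u\in\tN(Y,B')$, there are a twisted supersingular K3 surface $(Z,\gamma)$ with B-field lift $B''$ and a realizable isomorphism $h\colon\tH(Z/W,B'')\to\tH(Y/W,B')$ such that $h(f)=u$.
\end{Proposition}
\begin{proof}
Call $u$ a \emph{point class} if the conclusion holds for it. The vectors $\pm f$ are point classes.

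Suppose that $u=h(f)$ is a point class, and that $u,u'$ form a basis of a primitive totally isotropic sublattice. By Lemma \ref{lem:lattice}(3), we have $h^{-1}(u')=(0,F,s)$ with $F\in N(Z)$ primitive and isotropic. By \S\ref{ssec:nef}, a realizable automorphism $\rho$, composed of a sign and reflections, takes this vector to one whose middle component is nef. Proposition \ref{prop:reglue} gives a realizable $h'$ with $h'(f)=\rho h^{-1}(u')$. So $u'=h\rho^{-1}h'(f)$ is a point class.

By the Euclidean algorithm, any two primitive vectors of $\bZ^2$ are joined by a chain in which consecutive vectors form a basis. Two independent orthogonal isotropic vectors lie in a primitive totally isotropic sublattice of rank $2$. Hence every primitive isotropic vector orthogonal to a point class is a point class.

This proves the result when $\langle f,u\rangle=0$. Otherwise the orthogonal complement of $f$ and $u$ has signature $(1,21)$. By Meyer's theorem it contains a primitive isotropic vector $w$. Then $w$ is a point class because $w\perp f$, and $u$ is a point class because $u\perp w$.
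\end{proof}

\subsection{Proof of the main theorem}
We begin with the refined statement.

\begin{Theorem}\label{thm:refined}
Let $B$ and $B'$ be B-field lifts for the twisted supersingular K3 surfaces $(X,\alpha)$ and $(Y,\beta)$.
\begin{enumerate}
\item The cohomological transform of any Fourier--Mukai equivalence $D(X,\alpha)\to D(Y,\beta)$ is a marked isomorphism $\tH(X/W,B)\to\tH(Y/W,B')$.
\item Every orientation preserving marked isomorphism $g\colon\tH(X/W,B)\to\tH(Y/W,B')$ is the cohomological transform of a Fourier--Mukai equivalence.
\end{enumerate}
\end{Theorem}
\begin{proof}
The first part was proved in Theorem \ref{thm:invariance}. For the second, we may compose $g$ with realizable isomorphisms, changing $(Y,\beta)$ accordingly. So by Proposition \ref{prop:reach} we may assume that $g(f)=f$. Passing to $f^\perp/Wf$, we obtain an isomorphism of K3 crystals
\[
g_0\colon H^2(X/W)\to H^2(Y/W),
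\]
which carries $N(X)$ onto $N(Y)$ by Lemma \ref{lem:lattice}(3).

The vector $g(1,0,0)\in\tN(Y)[1/p]$ is isotropic of rank $1$, so it equals $e^D$ for some $D\in N(Y)[1/p]$. Then $e^{-D}g$ fixes both $(1,0,0)$ and $f$, whence
\begin{equation}\label{eq:factor}
g=e^D\circ(1\oplus g_0\oplus1).
\end{equation}
The isometries $e^{tD}$, for $t\in\bR$, preserve orientation by continuity. So $1\oplus g_0\oplus1$ does too, which means that $g_0$ sends an ample class $A$ to a class of positive degree. Like $A$, the class $g_0(A)$ is orthogonal to no class of square $-2$. After composing $g$ with realizable reflections, we may therefore assume that $g_0(A)$ is ample (\S\ref{ssec:nef}). Since $g$ still fixes $f$, it still has the form \eqref{eq:factor}.

By Theorem \ref{thm:ogus}, $g_0=\phi_*$ for an isomorphism $\phi\colon X\to Y$. As $g$ identifies the two crystals, we have
\[
e^{D+\phi_*B}\tH(Y/W)=e^{B'}\tH(Y/W),
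\]
and so $B'-\phi_*B-D\in H^2(Y/W)$. Let $\theta,\theta'$ be the $\mu_p$-classes determined by $B,B'$. By Lemma \ref{lem:Bfields}, $pD$ is the class of a line bundle $M$ with $\theta'=\phi_*\theta+\delta(M)$. The universal $p$th root $M^{1/p}$ is a $\delta(M)$-twisted line bundle with Chern character $e^D$. Hence $E\mapsto\phi_*E\otimes M^{1/p}$ is a Fourier--Mukai equivalence $D(X,\alpha)\to D(Y,\beta)$ inducing $g$.
\end{proof}

The theorem of the introduction follows once we remove the marking and the orientation.

\begin{Theorem}\label{thm:main}
In the situation of Theorem \ref{thm:refined}, the following are equivalent.
\begin{enumerate}
\item The categories $D(X,\alpha)$ and $D(Y,\beta)$ are Fourier--Mukai equivalent.
\item The K3 crystals $H=\tH(X/W,B)$ and $H'=\tH(Y/W,B')$ are isomorphic.
\end{enumerate}
\end{Theorem}
\begin{proof}
By Theorem \ref{thm:refined}(1), the first condition implies the second. Conversely, let $g_1\colon H\to H'$ be an isomorphism of K3 crystals. Put $N=\tN(X,B)$ and $N'=\tN(Y,B')$. By Lemma \ref{lem:lattice}(2), $g_1$ restricts to an isometry $N\otimes\bZ_p\to N'\otimes\bZ_p$. The discriminant groups are $p$-groups and $p$ is odd, so $g_1$ induces an isomorphism of discriminant quadratic forms. By Lemma \ref{lem:lattice}(4) and Theorem \ref{thm:nikulin}, the same isomorphism is induced by an isometry $g\colon N\to N'$.

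The $K$-linear extension of $g$ commutes with Frobenius. Since $H\subset N^\vee\otimes W$, we have
\[
(g-g_1)(H)\subset N'\otimes W\subset H'.
\]
So $g(H)\subset H'$, with equality by self-duality. Thus $g$ is a marked isomorphism.

By Lemmas \ref{lem:two} and \ref{lem:lattice}(3), there is $w\in N$ with $\langle w,w\rangle=2$. The reflection $x\mapsto x-\langle x,w\rangle w$ is a marked automorphism of $H$ which reverses orientation. Composing with it if necessary, we may assume that $g$ preserves orientation. Theorem \ref{thm:refined}(2) now gives the equivalence.
\end{proof}

\begin{Remark}
Every $k$-linear exact equivalence $D(X,\alpha)\to D(Y,\beta)$ is of Fourier--Mukai type \cite{CS}, so condition (1) may also be read as derived equivalence. The assertion that every equivalence preserves orientation was left as a conjecture in \cite{Bra} and proved in \cite[Theorem 8.1]{BraLift}. We have not used it.
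\end{Remark}

\appendix

\section{Integrality of twisted Chern characters}\label{app}

\begin{proof}[Proof of Proposition \ref{prop:integral}]
Call a class in rational crystalline cohomology \emph{integral} if it comes from cohomology over $W$. The class $\sqrt{\td(S)}$ is integral. By additivity, we may therefore assume that $E$ is a vector bundle of rank $r>0$, and consider the components $\xi_n\in H^{2n}(S/K)$ of $e^{-B}\ch(E)$.

Scalars act trivially on flags, so the bundle of complete flags in $E$ descends to a smooth projective morphism $q\colon Q\to S$. The bundle $q^*E$ has a filtration whose quotients are twisted line bundles $L_1,\dots,L_r$. For each $i$ we have $q^*\theta=\delta(L_i^{\otimes p})$, so $c_1(L_i^{\otimes p})$ and $q^*(pB)$ have the same image in $H^2_{\mathrm{dR}}(Q)$. As $H^2(Q/W)/p$ injects into $H^2_{\mathrm{dR}}(Q)$, the classes
\[
x_i=\tfrac1pc_1(L_i^{\otimes p})-q^*B
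\]
are integral. By construction,
\begin{equation}\label{eq:roots}
q^*\xi_n=\frac1{n!}\sum_ix_i^n.
\end{equation}

A class $\xi$ on $S$ is integral as soon as $q^*\xi$ is. Indeed, the integral class $\tau=x_1^{r-1}x_2^{r-2}\cdots x_{r-1}$ has degree $\pm1$ on the flag varieties which are the fibers of $q$. So for every integral class $\eta$ on $S$,
\[
\int_S\xi\eta=\pm\int_Q\tau\cdot q^*\xi\cdot q^*\eta\in W.
\]
The claim follows because $H^*(S/W)$ is free with perfect Poincar\'e pairing.

As $2$ is a unit in $W$, formula \eqref{eq:roots} shows that $\xi_0,\xi_1,\xi_2$ are integral. This settles the case of a K3 surface. For a product, the congruence $\sum x_i^3\equiv(\sum x_i)^3\pmod 3$ shows in the same way that $\xi_3-\xi_1^3/6$ is integral. By the K\"unneth formula, $\xi_1=a\otimes1+1\otimes b$ with $a$ and $b$ integral. Since $a^3=b^3=0$, the class
\[
\xi_1^3/6=(a^2\otimes b+a\otimes b^2)/2
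\]
is integral. Hence so is $\xi_3$.
\end{proof}

\end{document}
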